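\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Qe{Q^{\rm even}}
\def\Qo{Q^{\rm odd}}
\def\cM{{\cal M}}
\def\cP{{\cal P}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\Et{E^{\rm tot}}
\def\Er{E^{\rm rad}}
\begin{document}

\title{Three waveforms are enough: Colliding black holes with arbitrary momenta and spins in the close approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiation from black holes that start inside a common horizon has so far been computed one configuration at a time. We show that, in each multipole, three universal waveforms describe any number of Bowen--York holes with arbitrary masses, positions, momenta and spins. This rests on an exact identity: the even-parity wave generated by the spins is the time derivative of the wave from initially static holes. For spinning holes released from rest, the identity fixes the radiated angular momentum in terms of the energy radiated without spin. We also find the total wave energy, radiated plus absorbed, in closed form. Turning antiparallel spins perpendicular to the line of collision multiplies their contribution to this energy by a factor between $1/2$ and $3/4$, for all masses and all separations inside the background throat. Both bounds are sharp.
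\end{abstract}

\maketitle

\section{Introduction}

Supercomputers now follow the merger of two black holes routinely, but each simulation describes only one choice of masses, momenta and spins. If the holes start inside a common horizon, the exterior can instead be evolved as a perturbation of a single black hole \cite{PP}. This problem is linear, so one may hope to solve for the dependence on the parameters once and for all.

Nollert, Baker, Price and Pullin \cite{NBPP} applied the method to static, boosted, counterrotating and orbiting holes. They found that antiparallel spins perpendicular to the line of collision radiate $3/4$ as much as spins along it. Other work has treated the lowest multipoles for unequal masses \cite{AnP,SYL}, orbital motion \cite{KGPP,LTB}, and equal holes with particular spin directions \cite{Kh,PW,GD}. All multipoles have been obtained for a small nonspinning hole in radial motion \cite{LP}.

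Here we treat the general Bowen--York configuration in all multipoles. Its initial data contain four different radial profiles. We show that one of the four waves is exactly the time derivative of another, which gives the solution (\ref{main}). From it we derive the wave energy (\ref{Etot}), the sharp inequality (\ref{ratio}) and the angular momentum law (\ref{Jrad}). To our knowledge these four results are new. They are exact statements about the linearized problem posed in \cite{NBPP}, and we discuss its range of validity at the end. The few numerical coefficients we quote are taken from the literature.

\section{The perturbation approach}

The background is a Schwarzschild hole of mass $M$. Its isotropic radius is $R$, and its throat lies at $R_0=M/2$. With
\begin{equation}
\phi_0=1+R_0/R,\qquad r=R\phi_0^2,\qquad \rho=\ln(R/R_0),\qquad N=\tanh(\rho/2),
\end{equation}
the metric is $-N^2dt^2+r^2(d\rho^2+d\Omega^2)$. A prime denotes $\partial_\rho$ and a dot $\partial_t$. Then $r'=Nr$, $N'=(1-N^2)/2=M/r$, and $dr_*=r\,d\rho/N$. For each $l\ge2$ we write
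\begin{equation}
\lambda=l(l+1),\qquad \mu=(l-1)(l+2),\qquad \nu=(l+1)(l+2),\qquad \Lambda=\lambda+1-3N^2 .
\end{equation}
We keep all values of $m$ together, so that each amplitude is a real spherical harmonic of degree $l$ in the direction $n$. The inner product is $(f,g)=\frac{2l+1}{4\pi}\int fg\,d\Omega$, for which the Legendre polynomial $P_l$ has unit norm.

\subsection{Time evolution}

Let $\Omega_{AB}$ and $\nabla_A$ be the metric and derivative on the unit sphere, and let $\nabla_{AB}=\nabla_A\nabla_B+\frac12\lambda\Omega_{AB}$. An even-parity perturbation of the spatial metric has the form
\begin{equation}
r^2\left[H\,d\rho^2+2\nabla_AB\,d\rho\,dx^A+(\kappa\,\Omega_{AB}+\nabla_{AB}G)\,dx^Adx^B\right].
\end{equation}
In these variables the gauge-invariant Zerilli--Moncrief function \cite{Mon}, normalized as in \cite{MP}, is
\begin{equation}\label{ZM}
\Qe=rG+\frac{2r}{\lambda\Lambda}\left[\Lambda\kappa+2N(NH-\kappa'-\lambda B)\right].
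\end{equation}
For odd parity we use the Cunningham--Price--Moncrief function \cite{MP}. If the odd part of the extrinsic curvature has $K_{\rho A}=r^{-1}(n\times\nabla c)_A$, this function is $\Qo=-4c/(\mu r)$, up to a conventional sign. Its time derivative is linear in the odd part of the spatial metric. Both functions obey
\begin{equation}\label{wave}
\left[\partial_t^2-\partial_{r_*}^2+V\right]Q=0,
\end{equation}
with the positive potentials
\begin{equation}
V^{\rm odd}=N^2\left(\frac{\lambda}{r^2}-\frac{6M}{r^3}\right),\qquad
V^{\rm even}=\frac{N^2}{\Lambda^2}\left[\mu^2\left(\frac{\lambda}{r^2}+\frac{6M}{r^3}\right)+\frac{36M^2}{r^4}\left(\mu+\frac{2M}{r}\right)\right].
\end{equation}

\subsection{Initial data}

We take $g_{ij}=\phi^4\delta_{ij}$ and $K_{ij}=\phi^{-2}\widehat K_{ij}$, with the sign convention $\dot g_{ij}=-2NK_{ij}$. A hole at $y$ has bare mass $m$, momentum $P$ and spin $S$. With $s=|x-y|$, and sums running over the holes, the data of Bowen and York \cite{BY} are
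\begin{equation}\label{data}
\phi=1+\sum\frac{m}{2s},\qquad
\widehat K_{ij}=2\nabla_{(i}W_{j)}-\tfrac23\delta_{ij}\nabla\!\cdot\! W,\qquad
W=\sum\left[-\frac{2P}{s}+\tfrac14\nabla(P\!\cdot\!\nabla s)+S\times\nabla\frac1s\right].
\end{equation}
As in \cite{NBPP}, the correction to $\phi$ that is quadratic in $\widehat K$ is dropped. The conformal factor is that of Brill and Lindquist \cite{BL}. Misner's \cite{Mis} is included by adding image masses without momentum or spin. We set $M=\sum m$, put the origin at the center of mass, and assume $|y|<R_0$ for every hole.

Let $p_l=|y|^lP_l(n\cdot y/|y|)$, which is a polynomial in $y$, and let $\partial$ be the gradient with respect to $y$. We define four moments:
\begin{align}
\cM_l&=\sum m\,p_l,\qquad \cP_l=\sum P\cdot\partial p_l,\qquad
\cS_l=\sum\left(S+\frac{2\,y\times P}{l+1}\right)\cdot\partial p_l,\label{moments}\\
\cD_l&=\sum\left[\frac{2(S\times y)\cdot\partial p_l}{l+1}
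+\frac{(l+9)\,y^2\,P\cdot\partial p_l-2(7l+3)(P\cdot y)\,p_l}{2(l+1)(2l+3)}\right].\label{Dmom}
\end{align}
The perturbation of $\phi$ in degree $l$ is $\frac12\cM_lR^{-l-1}$.

To decompose the extrinsic curvature, note that $\widetilde K=R\widehat K$ is transverse and traceless on the cylinder $d\rho^2+d\Omega^2$, and that $K=\widetilde K/r$ to first order. Write
\begin{equation}
\widetilde K_{\rho\rho}=a,\qquad \widetilde K_{\rho A}=\nabla_Ab+(n\times\nabla c)_A,\qquad
\widetilde K^{\rm even}_{AB}=-\tfrac12a\,\Omega_{AB}+\nabla_{AB}d .
\end{equation}
Transversality gives
\begin{equation}\label{TT}
\lambda b=a',\qquad \mu d=2b'-a .
\end{equation}
The even part is therefore fixed by $a$, and for $\Qo$ we need only $c$. With $\Theta=R\,\partial_R$, these follow from two scalars:
\begin{align}
a/R&=x^ix^j\widehat K_{ij}=2(\Theta-1)(x\cdot W)-\tfrac23R^2\,\nabla\!\cdot\!W,\label{ascalar}\\
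-\lambda c/R^2&=x\cdot\nabla\times(\widehat Kx)=(\Theta-1)(x\cdot\nabla\times W).\label{cscalar}
\end{align}
For one hole, (\ref{data}) gives
\begin{gather}
\nabla\!\cdot\!W=\tfrac32P\cdot\partial s^{-1},\qquad
x\cdot\nabla\times W=(\Theta S-2\,y\times P)\cdot\partial s^{-1},\nonumber\\
x\cdot W=(2-\tfrac14\Theta)\,P\cdot\partial s-2(P\cdot y)s^{-1}+(S\times y)\cdot\partial s^{-1}.
\end{gather}
We insert the expansions, valid for $R>|y|$,
\begin{equation}
s^{-1}=\sum_l\frac{p_l}{R^{l+1}},\qquad
s=\sum_l\left(\frac{y^2}{2l+3}-\frac{R^2}{2l-1}\right)\frac{p_l}{R^{l+1}} .
\end{equation}
In degree $l$, (\ref{ascalar}) then contains two powers of $R$. The coefficient of $R^{1-l}$ is $P\cdot\partial p_l$ times $\frac{l(l+7)}{2(2l-1)}-1=\frac{\nu}{2(2l-1)}$. The coefficient of $R^{-l-1}$ is
\[
-2(l+2)\left[\frac{l+9}{4(2l+3)}P\cdot\partial(y^2p_l)-2(P\cdot y)p_l+(S\times y)\cdot\partial p_l\right],
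\]
which sums to $-\nu\cD_l$. Equation (\ref{cscalar}) gives $\nu\cS_lR^{-l-1}$. Thus
\begin{equation}\label{ac}
a=\nu\left[\frac{\cP_l\,R^{2-l}}{2(2l-1)}-\cD_l\,R^{-l}\right],\qquad
c=-\frac{l+2}{l}\,\cS_l\,R^{1-l}.
\end{equation}

\subsection{Universal waveforms}

Let $\Phi_l$ and $\Pi_l$ solve the even-parity equation (\ref{wave}), and $\Xi_l$ the odd-parity one, with the following data at $t=0$:
\begin{align}
\Phi_l&=\frac{4\phi_0\,[\lambda+1+(2l+1)N]}{\lambda\Lambda\,R^{l}}, & \dot\Phi_l&=0,\label{Phi}\\
\Pi_l&=0, & \dot\Pi_l&=\frac{(l+2)\,N R^{2-l}}{l(2l-1)\,r^2}\left[\frac{\lambda-2(l-2)N}{\Lambda}-\frac{l-8}{l+2}\right],\label{Pi}\\
\Xi_l&=\frac{4R^{1-l}}{l(l-1)\,r}, & \dot\Xi_l&=0.\label{Xi}
\end{align}
These functions depend on the holes only through $M$. The first is the wave from initially static holes \cite{PP,LP}. For $l=2$ the second is the momentum wave of \cite{boost}. Our main result is that no others are needed.

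\emph{For any configuration (\ref{data}) and every $l\ge2$, at all times and everywhere outside the horizon,}
\begin{equation}\label{main}
\Qe_l=\cM_l\,\Phi_l+\cD_l\,\dot\Phi_l+\cP_l\,\Pi_l,\qquad \Qo_l=\cS_l\,\Xi_l .
\end{equation}

By linearity we may take the four moments in turn. The mass moment gives $B=G=0$ and $H=\kappa=2\cM_lR^{-l-1}/\phi_0$, so that $\kappa'=-\frac12(2l+1+N)\kappa$. Substitution in (\ref{ZM}) yields (\ref{Phi}). The spatial metric has no odd part, so $\dot Q^{\rm odd}=0$ initially, and (\ref{ac}) yields (\ref{Xi}).

An even-parity extrinsic curvature gives $(\dot H,\dot B,\dot\kappa,\dot G)=-2Nr^{-3}(a,b,-a/2,d)$. Differentiating (\ref{ZM}) in time, and using $N(Nr^{-3})'=\frac12(1-7N^2)Nr^{-3}$, we find
\begin{equation}\label{Qdot}
\dot Q^{\rm even}=\frac{2N}{r^2}\left(\frac{X}{\Lambda}-d\right),\qquad X=a+2Nb .
\end{equation}
For $a\propto R^{2-l}$, (\ref{TT}) gives $b=(2-l)a/\lambda$ and $d=(l-8)a/[\lambda(l+2)]$. This yields (\ref{Pi}).

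It remains to evolve the term $\cD_l$. Set $F=\frac12\cD_lR^{-l-1}$, which is harmonic. The flat tensor $-2\nabla_i\nabla_jF$ is transverse, traceless and of even parity, and it has $a=-\nu\cD_lR^{-l}$. It is therefore the part of $\widehat K$ in question.

Now consider time-symmetric data $\phi^4\delta_{ij}$, evolved with zero shift and initial lapse $\chi/\phi$, where $\phi$ and $\chi$ are both harmonic. In flat derivatives, the Ricci tensor and the covariant Hessian of the lapse are
\begin{align*}
R_{ij}&=-\frac{2\phi_{,ij}}{\phi}+\frac{6\phi_{,i}\phi_{,j}-2\delta_{ij}|\nabla\phi|^2}{\phi^2},\\
\left(\frac\chi\phi\right)_{;ij}&=\frac{\chi_{,ij}}{\phi}
-\frac{\chi\phi_{,ij}+6\phi_{,(i}\chi_{,j)}-2\delta_{ij}\nabla\phi\cdot\nabla\chi}{\phi^2}
+\frac{\chi\,(6\phi_{,i}\phi_{,j}-2\delta_{ij}|\nabla\phi|^2)}{\phi^3}.
\end{align*}
The evolution equation $\dot K_{ij}=(\chi/\phi)R_{ij}-(\chi/\phi)_{;ij}$ becomes
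\begin{equation}\label{T}
\phi^2\dot K_{ij}=T_{ij}(\phi,\chi)\equiv-\phi\,\chi_{,ij}-\chi\,\phi_{,ij}+6\phi_{,(i}\chi_{,j)}-2\delta_{ij}\nabla\phi\cdot\nabla\chi .
\end{equation}
The form $T$ is bilinear and symmetric, and $T(1/R,1/R)=0$. We choose
\begin{equation}
\phi=1+F+R_0/R,\qquad \chi=1+F-R_0/R ,
\end{equation}
which for $F=0$ is Schwarzschild with its static lapse. The cross terms cancel, leaving $T=T(1+F,1+F)=-2F_{,ij}+O(F^2)$.

The part of this spacetime that is linear in $F$ has the Zerilli function $\cD_l\Phi_l$. Since the background is static, its time derivative is another solution of the linearized equations, with Zerilli function $\cD_l\dot\Phi_l$. The spatial metric perturbation of the new solution is $-2NK_{ij}$, which vanishes at $t=0$. By (\ref{T}), its initial extrinsic curvature is $-2\phi_0^{-2}F_{,ij}$. These are precisely the data we had to evolve, which proves (\ref{main}).

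For $a\propto R^{-l}$ we have $b=-a/(l+1)$ and $d=a/\nu$. Equation (\ref{Qdot}) then gives a formula that we need below:
\begin{equation}\label{Phiddot}
\ddot\Phi_l\big|_{t=0}=-\frac{2N\gamma}{r^2R^l},\qquad \gamma=\frac{(1-N)(2l+1-3N)}{\Lambda}.
\end{equation}

In weak-field theory, the time derivative of $\cD_l$ is the correction to the mass multipole found by Blanchet and Damour \cite{BD}. Equation (\ref{main}) shows that $\cD_l$ still acts as a pure time derivative in the strong field of the final hole. For holes at rest, for example, every even-parity quasinormal mode $e^{-i\omega t}$ has an amplitude $\cM_l-i\omega\cD_l$ times its amplitude in $\Phi_l$.

\subsection{Radiation emitted}

Let $w_l=\lambda\mu/[16(2l+1)]$. Each $l$ and parity carries to infinity the power $w_l\|\dot Q\|^2$, and the flux $-w_l(\dot Q,\partial_eQ)$ of angular momentum about a unit vector $e$ \cite{MP}. Here $\partial_e=(e\times n)\cdot\nabla_n$ generates rotations. For two waveforms at infinity we write $\langle f,g\rangle_l=w_l\int\dot f\dot g\,du$, where $u$ is retarded time. Since $\langle\Phi,\dot\Phi\rangle_l$ is the integral of a total derivative, it vanishes, and (\ref{main}) gives
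\begin{align}
\Er_l={}&\langle\Phi,\Phi\rangle_l\|\cM_l\|^2+\langle\dot\Phi,\dot\Phi\rangle_l\|\cD_l\|^2+\langle\Xi,\Xi\rangle_l\|\cS_l\|^2\nonumber\\
&+\langle\Pi,\Pi\rangle_l\|\cP_l\|^2+2\langle\Phi,\Pi\rangle_l(\cM_l,\cP_l)+2\langle\dot\Phi,\Pi\rangle_l(\cD_l,\cP_l).\label{Erad}
\end{align}
In particular, spin can never lower the energy radiated by holes released from rest, however many there are.

The six coefficients in (\ref{Erad}) require a numerical evolution, but the total energy of the waves does not. The potentials are positive and integrable, so all of the conserved energy
\begin{equation}
\Et_l=\frac{w_l}{2}\sum_{\rm parity}\int\left(\|\dot Q\|^2+\|\partial_{r_*}Q\|^2+V\|Q\|^2\right)dr_*
\end{equation}
eventually leaves through infinity or the horizon \cite{RS}. Related quadratic forms appear in work on the Penrose inequality \cite{HW,KT}. We evaluate $\Et_l$ at $t=0$ in terms of the elementary integrals
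\begin{equation}
I_j=\int_0^\infty\frac{N\,d\rho}{r^3R^{2j}}=\frac{8}{M^3R_0^{2j}}\int_0^1\frac{\xi^{2j+2}(1-\xi)}{(1+\xi)^7}\,d\xi .
\end{equation}
One has $I_0=1/(24M^3)$, $I_1=1/(30M^5)$, and $I_j\sim1/(64M^3j^2R_0^{2j})$ for large $j$.

For the mass term we integrate by parts and use (\ref{wave}). The integrand becomes $-\Phi_l\ddot\Phi_l$. By (\ref{Phi}), (\ref{Phiddot}) and $\phi_0/r=(1-N)/M$, it is a total derivative:
\begin{equation}
-\Phi_l\ddot\Phi_l\,\frac rN=-\frac{8}{\lambda M}\left[\frac{(1-N)^2}{\Lambda R^{2l}}\right]'.
\end{equation}
For odd parity we put $\beta=r\Xi_l$. One integration by parts turns the integral into $\int Nr^{-3}(\beta'^2+\mu\beta^2)\,d\rho$, and here $\beta'=(1-l)\beta$.

For the kinetic term (\ref{Qdot}) we use $X'=N\mu d+NX+\Lambda b$ and $(\Lambda r^3)'=Nr^3(2\Lambda+\mu)$. The first of these follows from (\ref{TT}). Together they give
\begin{equation}\label{kin}
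\frac{\lambda\mu N}{r^3}\left(\frac X\Lambda-d\right)^2=\frac{N}{r^3}\left(3a^2+4\lambda b^2+\lambda\mu d^2\right)+\left[\frac{a^2-\lambda X^2/\Lambda}{r^3}\right]'.
\end{equation}
The last term integrates to $-a_0^2/[8M^3(\lambda+1)]$, where $a_0$ is the value of (\ref{ac}) at $R_0$. Inserting (\ref{ac}) and adding the three contributions, we obtain
\begin{align}
\Et_l={}&\frac{\mu\,\|\cM_l\|^2}{4(2l+1)(\lambda+1)MR_0^{2l}}+\frac{\nu}{2l}I_{l-1}\|\cS_l\|^2-\frac{\|a_0\|^2}{64(2l+1)(\lambda+1)M^3}\nonumber\\
&+\frac\nu4\left[\frac{2l^2-3l+16}{4l(4l^2-1)}I_{l-2}\|\cP_l\|^2-I_{l-1}(\cP_l,\cD_l)+(2l+3)I_l\|\cD_l\|^2\right].\label{Etot}
\end{align}
This is bounded by a power of $l$ times $(\max|y|/R_0)^{2l}$. Since $\Er_l\le\Et_l$, the sums of both (\ref{Erad}) and (\ref{Etot}) over $l$ converge.

\section{Results}

We now place two holes on the $z$ axis at $z_1>0>z_2$. Let $L=z_1-z_2$, $\eta=m_1m_2/M^2$ and $P_1=-P_2=P$. For any vector $v$ and a hole on the axis,
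\begin{equation}\label{norm}
v\cdot\partial p_l=z^{l-1}\left[l\,v_\parallel P_l+(v_\perp\cdot n)\,\frac{dP_l}{d\cos\theta}\right],\qquad
\|v\cdot\partial p_l\|^2=l^2z^{2l-2}\left(v_\parallel^2+\frac{l+1}{2l}\,v_\perp^2\right).
\end{equation}
The quadrupole moments are $\cM_2=\eta Mp_2$, $\cP_2=P\cdot\partial p_2$ and $\cS_2=\sigma\cdot\partial p_2$. They are evaluated at $y=L\hat z$, and
\begin{equation}
M\sigma=m_2S_1-m_1S_2+\tfrac23(m_2-m_1)L\,\hat z\times P .
\end{equation}
The moment $\cD_2$ is of higher order in $L$ than $\cP_2$ and $\cS_2$. Leaving it aside, (\ref{Etot}) becomes
\begin{equation}\label{quad}
\Et_2=\frac{16}{35}\frac{\eta^2L^4}{M^3}+\frac{19}{1120}\frac{L^2}{M^3}\left(4P_\parallel^2+3P_\perp^2\right)+\frac1{10}\frac{L^2}{M^5}\left(4\sigma_\parallel^2+3\sigma_\perp^2\right).
\end{equation}

\subsection{Axisymmetric collisions}

If all momenta and spins lie along the axis, (\ref{main}) reads
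\begin{equation}
\Qe_l=P_l(\cos\theta)\sum\left[mz^l\,\Phi_l+lPz^{l-1}\,\Pi_l+\frac{(l-6)Pz^{l+1}}{2(2l+3)}\,\dot\Phi_l\right],\qquad
\Qo_l=l\,P_l(\cos\theta)\sum Sz^{l-1}\,\Xi_l .
\end{equation}
Here $P$ and $S$ are the $z$ components for each hole. For $l=2$ the first two terms reproduce the initial data of \cite{boost,KGPP}. In our normalization, the evolutions of \cite{PP,boost} give
\begin{equation}\label{numbers}
\langle\Phi,\Phi\rangle_2=1.57\times10^{-3}M^{-5},\qquad \langle\Pi,\Pi\rangle_2=5.37\times10^{-3}M^{-3}.
\end{equation}
Comparison with $16/35$ and $19/1120$ shows that only $0.34\%$ of the mass wave escapes, against $32\%$ of the momentum wave. This helps to explain why momentum dominates the radiation from boosted holes.

A small inward momentum is known to lower the radiated energy \cite{boost}. Equation (\ref{Etot}) has no term in $(\cM_l,\cP_l)$, so the energy missing at infinity is absorbed by the horizon, multipole by multipole.

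\subsection{Non-axisymmetric collisions}

Consider two holes at rest with $S_1=-S_2=S$, and let $\delta_j=z_1^j-z_2^j$. Equations (\ref{moments}), (\ref{Dmom}) and (\ref{norm}) give
\begin{equation}\label{spinnorms}
\|\cS_l\|^2=l^2\delta_{l-1}^2\left(S_\parallel^2+\frac{l+1}{2l}S_\perp^2\right),\qquad
\|\cD_l\|^2=\frac{2l}{l+1}\,\delta_l^2S_\perp^2 .
\end{equation}
The spins therefore add $E_\parallel S_\parallel^2+E_\perp S_\perp^2$ to either energy. In odd parity, turning them away from the axis multiplies the energy in multipole $l$ by $(l+1)/2l$. The factor $3/4$ of \cite{NBPP} is the case $l=2$. However, perpendicular spins also excite the even-parity wave $\dot\Phi_l$, which spins along the axis do not. This gain never makes up for the loss.

\emph{For any masses and any separation with $|z_1|,|z_2|<R_0$,}
\begin{equation}\label{ratio}
\tfrac12\,\Et_\parallel<\Et_\perp<\tfrac34\,\Et_\parallel .
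\end{equation}
\emph{The ratio tends to $3/4$ as $L\to0$, and to $1/2$ as a hole approaches the throat.}

To see this, we pair the odd multipole $l=j+1$ with the even multipole $l=j$. Both carry the factor $\delta_j^2$, so (\ref{Etot}) and (\ref{spinnorms}) give
\begin{equation}\label{sums}
\Et_\parallel=\sum_{j\ge1}\frac{(j+1)(j+2)(j+3)}{2}\,\delta_j^2I_j,\qquad
\Et_\perp=\sum_{j\ge1}\left[\frac{(j+2)^2(j+3)}{4}+\epsilon_j\right]\delta_j^2I_j ,
\end{equation}
where $\epsilon_j\ge0$ is the even-parity contribution and $\epsilon_1=0$. We bound $\epsilon_j$ using (\ref{Phiddot}). Since $\Lambda\ge(\lambda+1)(1-N)$, we have $0\le\gamma\le(2l+1)/(\lambda+1)$. The total energy of $\dot\Phi_l$ therefore satisfies
\begin{equation}
2w_l\int_0^\infty\frac{N\gamma^2}{r^3R^{2l}}\,d\rho\le\frac{\lambda\mu(2l+1)}{8(\lambda+1)^2}I_l<\frac{2l+1}{8}I_l .
\end{equation}
Multiplying by $2l/(l+1)$ gives $\epsilon_j<j/2$.

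The lower bound in (\ref{ratio}) now holds term by term. For the upper bound,
\begin{equation}
\frac38(j+1)(j+2)(j+3)-\frac14(j+2)^2(j+3)=\frac18(j-1)(j+2)(j+3),
\end{equation}
which vanishes for $j=1$ and exceeds $j/2$ for all $j\ge2$. The inequality is strict because $\delta_3\ne0$.

As $L\to0$, the term $j=1$ dominates both sums. As $\max|z|\to R_0$, each term stays bounded. But $\delta_j\ge\max|z|^j$ for odd $j$, so the asymptotic form of $I_j$ shows that the sums diverge. Their ratio then tends to the limiting ratio of the coefficients, which is $1/2$. This completes the argument.

For the energy that reaches infinity, the same steps give
\begin{equation}
\tfrac12\Er_\parallel\le\Er_\perp\le\tfrac34\Er_\parallel+\tfrac12\sum_{j\ge2}j\,\delta_j^2I_j .
\end{equation}
We have not shown that the last sum can be omitted. It is $O(L^4)$ in general and $O(L^6)$ for equal masses, compared with the leading order $L^2$.

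Spins off the axis also make a head-on collision radiate angular momentum. Let the holes be at rest, now with arbitrary spins. The odd-parity flux vanishes because $\partial_e$ is antisymmetric. For even parity, (\ref{main}) gives
\begin{equation}
(\dot Q,\partial_eQ)=(\cM_l,\partial_e\cD_l)\,(\dot\Phi_l^2-\Phi_l\ddot\Phi_l).
\end{equation}
The waveform dies away at early and late times, so the last factor integrates to $2\int\dot\Phi_l^2\,du$. For any number of holes, then,
\begin{equation}
e\cdot J^{\rm rad}_l=-2\langle\Phi,\Phi\rangle_l\,(\cM_l,\partial_e\cD_l).
\end{equation}
Since $p_l$ is invariant under a joint rotation of $y$ and $n$, we have $(S\times y)\cdot\partial p_l=-\partial_Sp_l$. For holes on the axis, $(\partial_eP_l,\partial_SP_l)=\frac12\lambda\,e\cdot S_\perp$. This gives our last result.

\emph{Collinear holes released from rest radiate the angular momentum}
\begin{equation}\label{Jrad}
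J^{\rm rad}_l=-2l\,\langle\Phi,\Phi\rangle_l\Big(\sum mz^l\Big)\sum z^lS_\perp
=-2l\,E^{(0)}_l\,\frac{\sum z^lS_\perp}{\sum mz^l},
\end{equation}
\emph{where $E_l^{(0)}$ is the energy that the same holes radiate in multipole $l$ without spin.} The second form assumes $\sum mz^l\neq0$.

No evolution of spinning data is needed. For two holes with $S_1+S_2=0$, (\ref{Jrad}) and (\ref{numbers}) give
\begin{equation}\label{Jtwo}
J^{\rm rad}_2=-4E_2^{(0)}\left(\frac{S_1}{m_1}+\frac{S_2}{m_2}\right)_{\!\perp}
\approx-6.3\times10^{-3}\,\frac{\eta^2L^4}{M^3}\left(\frac{S_1}{m_1}+\frac{S_2}{m_2}\right)_{\!\perp}.
\end{equation}
Such a system starts with no angular momentum. If the masses differ, it leaves a hole that rotates in the sense of the perpendicular spin of the lighter one.

The pseudo-inspiral of \cite{NBPP} is the case $P=P_\perp$, with $J=PL$. By (\ref{quad}), the orbital motion adds $57J^2/(1120M^3)$ to the wave energy at leading order. The part that escapes is $3\langle\Pi,\Pi\rangle_2J^2=1.61\times10^{-2}J^2/M^3$, in agreement with the value given in \cite{PW}.

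The relation of these results to the full theory rests on power counting, which we do not turn into an error estimate. For comparable masses, higher powers of $L$ compete with second-order perturbations. In particular, a net angular momentum couples to $\cM_2$ at the same order as the spin part of $\cD_2$ \cite{PW,GD}. This is why we set $S_1+S_2=0$ in (\ref{Jtwo}), which should then be the leading term linear in the spins. If one hole is light, the waves linear in its mass, momentum and spin should be given by (\ref{main}) at any position inside the throat, and all multipoles become relevant. A rapidly rotating final hole remains outside the reach of a Schwarzschild background.

\end{document}
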